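\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand\fwex{\operatorname{fwex}}
\newcommand\wex{\operatorname{wex}}
\renewcommand\neg{\operatorname{neg}}
\newcommand\cro{\operatorname{cr}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\LL{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Zeros of the $q$-Eulerian polynomials of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Josuat-Verg\`es and Kim obtained a $q$-analog of the type $B$ Eulerian numbers by counting the crossings of signed permutations. They showed that these numbers are symmetric, and that they give the binomial coefficients, the type $B$ Narayana numbers and the type $B$ Eulerian numbers at $q=-1$, $0$ and $1$.

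We prove that their generating polynomials are all real-rooted if and only if $q=-1$ or $q\geq0$. For $q\geq 0$ the zeros are simple, consecutive polynomials interlace strictly, and the finer polynomial that records flag weak excedances is Hurwitz stable. We also give a $\gamma$-expansion with coefficients in $\NN[q]$.

The main case is $0<q<1$. There we write the polynomials as integrals of theta quotients, and we show that these integrals do not vanish by means of shortest paths in immersed polygons.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The type $B$ permutation tableaux of Lam and Williams \cite{LW} led Corteel, Josuat-Verg\`es and Kim \cite{CJK} to a $q$-analog of the Eulerian numbers of type $B$. Through a bijection of \cite{CJW}, these numbers can be described with signed permutations alone, and we first recall this description.

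Let $\mathfrak B_n$ be the set of signed permutations $\sigma=\sigma_1\cdots\sigma_n$ of $\{1,\dots,n\}$. Write $\neg(\sigma)$ for the number of negative entries and $\wex(\sigma)$ for the number of $i$ with $\sigma_i\geq i$. The number of \emph{flag weak excedances} is $\fwex(\sigma)=2\wex(\sigma)+\neg(\sigma)$. The number of \emph{crossings} $\cro(\sigma)$ counts the pairs $(i,j)\in\{1,\dots,n\}^2$ that satisfy one of
\[
 i<j\le \sigma_i<\sigma_j,\qquad -i<j\le -\sigma_i<\sigma_j,\qquad i>j>\sigma_i>\sigma_j .
\]
Put
\begin{align*}
 B_n(y,t,q)&=\sum_{\sigma\in\mathfrak B_n}y^{\fwex(\sigma)}t^{\neg(\sigma)}q^{\cro(\sigma)},\\
 E^B_n(x,q)&=\sum_{k=0}^nE^B_{n,k}(q)x^k=\sum_{\sigma\in\mathfrak B_n}x^{\lfloor\fwex(\sigma)/2\rfloor}q^{\cro(\sigma)} .
\end{align*}
The $E^B_n(x,q)$ are the \emph{$q$-Eulerian polynomials of type $B$}. The first ones are
\begin{align*}
 E^B_1(x,q)&=1+x,\\
 E^B_2(x,q)&=(1+x)^2+2(1+q)x,\\
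 E^B_3(x,q)&=(1+x)^3+(1+q)(6+3q+q^2)\,x(1+x).
\end{align*}
Here is what we know from earlier work.
\begin{itemize}
\item By \cite[Theorem~1.2]{CJK}, $E^B_{n,k}(q)=E^B_{n,n-k}(q)$. Moreover $E^B_{n,k}(-1)=\binom nk$, $E^B_{n,k}(0)=\binom nk^2$, and $E^B_{n,k}(1)$ is the Eulerian number of type $B$. Cho and Park \cite{CP} gave another combinatorial proof of the symmetry.
\item Eu, Fu, Hsu and Liao \cite{EFHL} evaluated $B_n(y,t,q)$ at $y=\sqrt{-1}$, and hence $E^B_n(-1,q)$.
\item The polynomial $E^B_n(x,q)$ is real-rooted at the three special values of $q$. This is trivial for $q=-1$, it comes from the Legendre polynomials for $q=0$, and it is a theorem of Brenti \cite{Brenti} for $q=1$.
\end{itemize}
We are not aware of an earlier result on the zeros for other values of $q$. Our main theorem determines exactly when they are real for all $n$.

\begin{thm}\label{main}
Let $q$ be a real number.
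\begin{enumerate}
\item[(a)] If $q\geq0$, then for every $n\geq1$ the polynomial $E^B_n(x,q)$ has $n$ simple negative zeros, and they strictly interlace those of $E^B_{n+1}(x,q)$.
\item[(b)] If $q<0$ and $q\neq-1$, then $E^B_n(x,q)$ has a nonreal zero for every sufficiently large $n$.
\end{enumerate}
Thus $E^B_n(x,q)$ is real-rooted for all $n$ if and only if $q\in\{-1\}\cup[0,\infty)$.
\end{thm}

In particular, by Newton's inequalities, the sequence $E^B_{n,k}(q)/\binom nk$ is log-concave in $k$ for every $q\geq0$.

The distribution of $\fwex$ itself need not be real-rooted, as $B_2(y,1,0)=y(1+y)(1+y+y^2)$ shows. What holds instead is the following. A polynomial is \emph{Hurwitz stable} if all its zeros have negative real part.

\begin{thm}\label{hurwitz}
Suppose that $q\geq0$ and $t=1$, or that $q\geq1$ and $t>0$. Then $B_n(y,t,q)/y$ is Hurwitz stable in $y$ for every $n\geq1$.
\end{thm}

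For $q=t=1$ this follows from the factorization of the flag descent polynomial due to Adin, Brenti and Roichman \cite{ABR}. Hurwitz stability was used as a route to real-rootedness of Eulerian polynomials by Yang and Zhang \cite{YZ}.

The symmetry can also be strengthened coefficient by coefficient in $q$.

\begin{thm}\label{gamma}
For $n\geq1$ there are polynomials $\gamma_{n,k}(q)\in\NN[q]$ such that
\[
 E^B_n(x,q)=\sum_{k=0}^{\lfloor n/2\rfloor}(1+q)^k\gamma_{n,k}(q)\,x^k(1+x)^{n-2k}.
\]
In particular $E^B_{n,k}(q)-E^B_{n,k-1}(q)\in\NN[q]$ for $1\le k\le n/2$.
\end{thm}

This is the type $B$ counterpart of results of Br\"and\'en \cite{Branden} and of Shin and Zeng \cite{SZ}. For $q=1$ see \cite{Petersen}. It is much easier than the other two theorems, and we prove it first, in Section~\ref{sec:rec}.

In Section~\ref{sec:stab} we reduce Theorems~\ref{main}(a) and~\ref{hurwitz} to a single nonvanishing statement, and we prove that statement for $q\geq1$ by following zeros through a recurrence. This method is not available when $q<1$. For that range we establish an integral formula in Section~\ref{sec:int}, and we show in Section~\ref{sec:poly} that the integral is nonzero. Theorem~\ref{main}(b) is proved in Section~\ref{sec:neg}. Some questions that remain are collected in Section~\ref{sec:open}.

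\section{\texorpdfstring{A symmetric recurrence and the $\gamma$-expansion}{A symmetric recurrence and the gamma-expansion}}
\label{sec:rec}

Let $[h]_q=1+q+\dots+q^{h-1}$, and let $D_q$ be the linear operator $t^h\mapsto[h]_qt^{h-1}$. For $q\ne1$ we have $D_qF(t)=\frac{F(t)-F(qt)}{(1-q)t}$. Our starting point is the recurrence of \cite[Theorem~1.7]{CJK}:
\begin{equation}\label{eq:CJK}
 B_0=1,\qquad B_{n+1}(y,t,q)=(y+t)\,D_q\big[(1+yt)B_n(y,t,q)\big].
\end{equation}
Put $p(t)=1+\beta t+t^2$, and define polynomials $c_n=c_n(\beta,t)$, which also depend on $q$, by
\begin{equation}\label{eq:c}
 c_0=1,\qquad c_{n+1}=D_q\big[p(t)\,c_n\big].
\end{equation}
When $\beta=y+1/y$ we have $(1+yt)(y+t)=y\,p(t)$. Hence \eqref{eq:CJK} gives, by induction,
\begin{equation}\label{eq:Bc}
 B_n(y,t,q)=y^n(y+t)\,c_{n-1}(y+1/y,t)\qquad(n\geq1).
\end{equation}
The factor $y(y+t)$ and the case $y=\sqrt{-1}$ of \eqref{eq:Bc} appear in \cite{EFHL}.

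For $n\geq1$ let
\[
 g_n(\beta)=(\beta+2)\,c_{n-1}(\beta,1),\qquad e_n(\beta)=\tfrac12\big(g_n(\beta)+(-1)^ng_n(-\beta)\big).
\]
By definition, $E^B_n(y^2,q)$ is the even part of $(1+1/y)B_n(y,1,q)$. The latter equals $y^ng_n(y+1/y)$, so
\begin{equation}\label{eq:Ee}
 E^B_n(y^2,q)=y^n\,e_n(y+1/y).
\end{equation}

The polynomials $c_n$ count paths, because
\[
 D_q\big[p(t)\,t^h\big]=[h]_qt^{h-1}+\beta[h+1]_qt^h+[h+2]_qt^{h+1}.
\]
Consider the paths with $n$ steps $\nearrow$, $\rightarrow$, $\searrow$ that start at height $0$ and never go below it. Give each step ending at height $h$ the weight $[h+1]_q$, with an extra factor $\beta$ if it is a step $\rightarrow$, and let $t$ mark the final height. The total weight is then $c_n$. Looking at the paths with at most one step that is not level, we find
\begin{equation}\label{eq:top}
 c_n=\beta^n+t\sum_{j=1}^n(1+q)^j\,\beta^{n-1}+\text{terms of lower degree in }\beta .
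\end{equation}

\begin{proof}[Proof of Theorem~\ref{gamma}]
If a path has $j$ steps that are not level, then $\lceil j/2\rceil$ of them end at an odd height. For odd $h$ we have $[h+1]_q\in(1+q)\NN[q]$. The coefficient of $\beta^{n-2k}$ in $g_n$ comes from paths of length $n-1$ with $j=2k$ or $j=2k-1$, so it lies in $(1+q)^k\NN[q]$. By \eqref{eq:Ee} it is the coefficient of $x^k(1+x)^{n-2k}$ in $E^B_n(x,q)$. The last assertion holds because each $x^k(1+x)^{n-2k}$ is symmetric and unimodal with center $n/2$.
\end{proof}

\begin{remark}
Let $B^*_{n,k}(t,q)$ be the coefficient of $y^k$ in the sum defining $B_n(y,t,q)$, after an extra factor $t$ has been given to each $\sigma$ with $\sigma_1>0$. By \cite[Theorem~1.3]{CJK} it is invariant under $k\mapsto 2n+1-k$. Negating a positive first entry multiplies the term of $\sigma$ in $B_n$ by $t/y$ \cite[Lemma~3.9]{CJK}. So \eqref{eq:Bc} gives
\[
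 \sum_kB^*_{n,k}(t,q)y^k=t\,y^n(1+y)\,c_{n-1}(y+1/y,t).
\]
Each $y^n(1+y)(y+1/y)^j$ is symmetric and unimodal with center $n+\frac12$. Hence we also have $B^*_{n,k}(t,q)-B^*_{n,k-1}(t,q)\in\NN[t,q]$ for $1\le k\le n$.
\end{remark}

\section{Stability and interlacing}
\label{sec:stab}

Call $(q,t)$ \emph{admissible} if it satisfies the hypothesis of Theorem~\ref{hurwitz}. The results of this section rest on the following statement.

\begin{prop}\label{key}
Let $(q,t)$ be admissible, $n\geq0$ and $\beta,\mu\in i\RR$. Then
\[
 c_{n+1}(\beta,t)+\mu\,c_n(\beta,t)\neq0 .
\]
\end{prop}

We prove it for $q\geq1$ in Section~\ref{sec:large} and for $0\le q<1$ in Section~\ref{sec:poly}. First we draw the consequences.

\subsection{Proofs of Theorems~\ref{hurwitz} and~\ref{main}(a)}

\begin{lem}\label{ratio}
Let $(q,t)$ be admissible and $n\geq0$. If $\Re\beta\geq0$, then $c_n\neq0$ and $\Re(c_{n+1}/c_n)>0$.
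\end{lem}

\begin{proof}
Assume that $c_n$ has no zero in the half-plane $\Re\beta\geq0$, which is true for $n=0$. The rational function $F=c_{n+1}/c_n-\beta$ has no pole there, and by \eqref{eq:top} it tends to $t(1+q)^{n+1}>0$ at infinity. By Proposition~\ref{key}, $\Re F$ does not vanish on $i\RR$, so it is positive on $i\RR$. The minimum principle gives $\Re F>0$ on the whole half-plane. Thus $\Re(c_{n+1}/c_n)>0$ there. In particular $c_{n+1}\ne0$, and the induction continues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hurwitz}]
By \eqref{eq:Bc} and \eqref{eq:top}, the polynomial $B_n(y,t,q)/y$ has constant term $t\neq0$. If $y\ne0$ and $\Re y\geq0$, then $\Re(y+1/y)\geq0$. So the right-hand side of \eqref{eq:Bc} is nonzero by Lemma~\ref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We use the classical Hermite--Biehler argument. Let $g$ be a monic Hurwitz stable polynomial of degree $d$ with complex coefficients. As $b$ runs through $\RR$, the argument of $i^{-d}g(ib)$ increases from $-d\pi$ to $0$. Hence the monic real polynomial $\Re\big(i^{-d}g(ib)\big)$ has $d$ simple real zeros.

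Put $\hat e_n(b)=i^{-n}e_n(ib)$, which equals $\Re\big(i^{-n}g_n(ib)\big)$ for real $b$. By Lemma~\ref{ratio}, the polynomials $g_n$ and $g_{n+1}+img_n$ are Hurwitz stable for all $m\in\RR$. Therefore $\hat e_n$ and all the $\hat e_{n+1}+m\hat e_n$ have only simple real zeros.

It follows that $\hat e_n$ and $\hat e_{n+1}$ have no common zero, since a suitable $m$ would make it a double zero. It also follows that $\hat e_{n+1}/\hat e_n$ takes no real value in the upper half-plane. This quotient is $b+O(1)$ at infinity, so its imaginary part is positive there, and its residues are negative. It thus increases from $-\infty$ to $+\infty$ on each of the $n+1$ intervals cut out by the zeros of $\hat e_n$. This means that $\hat e_n$ and $\hat e_{n+1}$ interlace strictly.

Finally, \eqref{eq:Ee} with $y=iu$ reads $E^B_n(-u^2,q)=(-u)^n\hat e_n(u-1/u)$, and $u\mapsto u-1/u$ is an increasing bijection from $(0,\infty)$ to $\RR$.
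\end{proof}

\begin{remark}
The statistic $\fwex(\sigma)$ is even exactly when $\neg(\sigma)$ is even, that is, when $\sigma$ lies in the group $\mathfrak D_n$ of type $D$. So Theorem~\ref{hurwitz} and the Hermite--Biehler theorem also show that $\sum_{\sigma\in\mathfrak D_n}x^{\fwex(\sigma)/2}q^{\cro(\sigma)}$ has only simple real zeros for every $q\geq0$.
\end{remark}

\subsection{\texorpdfstring{Proof of Proposition~\ref{key} for $q\geq1$}{The case of q at least 1}}
\label{sec:large}

We keep track of how well the zeros in $t$ are separated. For the general theory of the $q$-derivative on polynomials with separated zeros, see Lamprecht \cite{Lamprecht}.

Write $\beta=ib$ and $f_n(v)=i^nc_n(ib,iv)$. By \eqref{eq:c}, $f_n$ is a real polynomial of degree $n$ and
\[
 f_{n+1}=D_qF,\qquad F=(1-bv-v^2)f_n,
\]
where $D_q$ now acts on $v$. Let $v_-<0<v_+$ be the zeros of $1-bv-v^2$. For real $v$, let $J(v)$ be the closed interval with endpoints $v$ and $qv$. Both endpoints increase strictly with $v$. The number $D_qF(v)$ is the slope of the chord of $F$ over $J(v)$, or of the tangent if $J(v)$ is a point.

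We claim that $f_n$ has $n$ distinct real zeros, whose intervals $J$ are pairwise disjoint and lie in $(v_-,v_+)$. This is trivial for $n=0$. Assume it for $n$. Since $q\geq1$, the intervals $J(v_\pm)$ do not meet $(v_-,v_+)$. So the zeros $v_-=v_0<v_1<\dots<v_{n+1}=v_+$ of $F$ have pairwise disjoint intervals.

Fix $0\le k\le n$, and put $v'=\max(v_k,v_k/q)$ and $v''=\min(v_{k+1},v_{k+1}/q)$. Then
\[
 qv'=\max J(v_k)<\min J(v_{k+1})=qv'',\qquad \min J(v')=v_k,\qquad\max J(v'')=v_{k+1}.
\]
Hence $D_qF(v')$ has the sign of $F$ on $(v_k,v_{k+1})$, and $D_qF(v'')$ has the opposite sign. So $f_{n+1}$ has a zero $v\in(v',v'')$, and $J(v)\subset(v_k,v_{k+1})$. This proves the claim for $n+1$.

We have also shown that $f_n$ and $f_{n+1}$ interlace strictly. Since $i\mu$ is real, $f_{n+1}+i\mu f_n$ has only real zeros. Its value at $v=-it$, which is $i^{n+1}(c_{n+1}+\mu c_n)$, is therefore nonzero. \qed

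\section{An integral formula}
\label{sec:int}

In this section and the next one, $0\le q<1$ and $\beta\in i\RR$. Let $(z;q)_j=\prod_{k=0}^{j-1}(1-zq^k)$ and
\[
 \theta(z)=(z;q)_\infty(q/z;q)_\infty .
\]
For $q>0$ the zeros of $\theta$ are the integer powers of $q$, they are simple, and $\theta(qz)=-\theta(z)/z$. For $q=0$ we have $\theta(z)=1-z$.

Write $\beta=i(s-1/s)$ with $s>0$, and let $a=-is$. Then $p(z)=(1-az)(1-z/a)$. Put
\[
 \lambda(z)=\frac{p(z)}z=\beta+z+\frac1z,\qquad
 T(z)=\frac{\theta(-z)\,\theta(-z/a)}{z\,\theta(z/a)},\qquad
 W(z)=(1+z)\lambda(z)T(z).
\]
The pole of $T$ at $a$ is cancelled by $\lambda$, so $W$ is analytic on the circle $|z|=s$. For a Laurent polynomial $F$ define
\[
 \LL[F]=\oint_{|z|=s}F(z)W(z)\frac{dz}z .
\]

\begin{prop}\label{integral}
For all $n\geq0$ we have $\LL[\lambda^n]=(1-q)^n\,c_n(\beta,1)\,\LL[1]$.
\end{prop}

The weight $W$ satisfies the same $q$-difference equation as a special case of the weight of Askey and Wilson \cite{AW}, and the proof uses the contour shift that is customary in their theory. Unlike their weight, $W$ is not invariant under $z\mapsto1/z$. We have chosen it so that it has no zero or pole with $\Re z>0$.

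\begin{proof}
By continuity we may assume $q>0$. Then $T(qz)=-T(z)/(qz)$. Fix $j\geq0$, and put $t=q^j$ and $\psi_j=(z;q)_j(1/z;q)_j$. We have
\begin{equation}\label{eq:psi}
 \psi_{j+1}=\big(1-t(z+1/z)+t^2\big)\psi_j=\big(p(t)-t\lambda\big)\psi_j .
\end{equation}
Consider
\[
 G(z)=z\,p(z)\,p(q/z)\,(z;q)_j\,(q/z;q)_j\,T(z).
\]
The only poles of $T$ in the annulus $qs\le|z|\le s$ are $a$ and $qa$. They are cancelled by $p(z)$ and $p(q/z)$. So $G$ is analytic on this annulus, and $G(z)-G(qz)$ has integral zero against $dz/z$ on $|z|=s$. On the other hand,
\begin{align*}
 G(z)-G(qz)
 &=\frac{p(z)T(z)\psi_j}{z-1}\Big(z^2p(q/z)(1-t/z)-z^{-2}p(qz)(1-tz)\Big)\\
 &=\frac{p(z)T(z)\psi_j}{z-1}\,(z-1/z)\big(z+1/z+q\beta-t+q^2t\big)\\
 &=t^{-1}\,W(z)\big(p(qt)\psi_j-\psi_{j+1}\big).
\end{align*}
Therefore $\LL[\psi_{j+1}]=p(q^{j+1})\LL[\psi_j]$. This gives the case $n=0$ of
\begin{equation}\label{eq:Mnj}
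 \LL[\lambda^n\psi_j]=(1-q)^n\,p(q)p(q^2)\cdots p(q^j)\,c_n(\beta,q^j)\,\LL[1]\qquad(j\geq0).
\end{equation}
By \eqref{eq:psi} and \eqref{eq:c} respectively,
\begin{align*}
 q^j\LL[\lambda^{n+1}\psi_j]&=p(q^j)\LL[\lambda^n\psi_j]-\LL[\lambda^n\psi_{j+1}],\\
 (1-q)q^jc_{n+1}(\beta,q^j)&=p(q^j)c_n(\beta,q^j)-p(q^{j+1})c_n(\beta,q^{j+1}).
\end{align*}
So \eqref{eq:Mnj} follows for all $n$ by induction. The proposition is the case $j=0$.
\end{proof}

Now let $\mu\in i\RR$, and define $s'>0$ by $\beta+(1-q)\mu=i(s'-1/s')$. By Proposition~\ref{integral},
\begin{equation}\label{eq:pencil}
 \LL\big[\lambda^n(\lambda+(1-q)\mu)\big]=(1-q)^{n+1}\big(c_{n+1}(\beta,1)+\mu c_n(\beta,1)\big)\LL[1].
\end{equation}
Substitute $z=-iw$. Then $\lambda=-i(w-s)(w+1/s)/w$, and $\lambda+(1-q)\mu$ is given by the same formula with $s'$ in place of $s$. The left-hand side of \eqref{eq:pencil} becomes $(-i)^{n+2}\oint_{|w|=s}R(w)\,dw$, where
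\begin{equation}\label{eq:R}
 R(w)=\frac{(w-s)^{n+1}(w+1/s)^{n+1}(w-s')(w+1/s')(w+i)\,\theta(iw)\,\theta(-w/s)}{w^{n+4}\,\theta(w/s)} .
\end{equation}
The remaining case $0\le q<1$, $t=1$ of Proposition~\ref{key} is thus a consequence of the next statement.

\begin{prop}\label{nonzero}
For $0\le q<1$, $n\geq0$ and $s,s'>0$, we have $\oint_{|w|=s}R(w)\,dw\neq0$.
\end{prop}

\section{Residues and immersed polygons}
\label{sec:poly}

The function $R$ has its poles on the real line and its zeros in the closed lower half-plane. We first study rational functions of this kind.

\subsection{A lemma on sums of residues}

The \emph{angle} of a real interval $[x,x']$ at a nonreal point $\xi$ is the angle at $\xi$ of the triangle with vertices $x,\xi,x'$.

\begin{lem}\label{polygon}
Let $a_1<\dots<a_N$ be real numbers, with $N\geq3$. Let $P$ be a polynomial of degree $N-2$ whose zeros all have negative imaginary part, and let $r_j$ be the residue at $a_j$ of
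\[
 Q(w)=\frac{P(w)}{(w-a_1)\cdots(w-a_N)} .
\]
For $1\le k<N$, let $\alpha_k$ be the sum of the angles of $[a_k,a_{k+1}]$ at the zeros of $P$, counted with multiplicity. If $1\le m<N$ and
\begin{equation}\label{eq:excess}
 \sum_{1\le k<N,\ k\neq m}\max(\alpha_k-\pi,0)<\pi ,
\end{equation}
then $r_1+\dots+r_m\neq0$.
\end{lem}

The proof realizes the numbers $\pi r_j$ as the sides of a polygon, possibly overlapping itself, with interior angles $\alpha_k$. This description of the Poisson integral of a step function comes from the theory of harmonic mappings; see Sheil-Small \cite{SS} and Duren \cite{Duren}. Since our map need not be injective, we prove the local facts that we use.

\begin{proof}
The points $a_j$ cut the circle $\RR\cup\{\infty\}$ into $N$ open arcs, which we call \emph{gaps}. They are $I_k=(a_k,a_{k+1})$ for $1\le k<N$, and the arc $I_0$ containing $\infty$. We have $Q=\sum_j r_j/(w-a_j)$ and $\sum_j r_j=0$. On the open upper half-plane $\HH$ define
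\[
 f(w)=\sum_{j=1}^Nr_j\arg(w-a_j),\qquad 0<\arg(w-a_j)<\pi .
\]
On $I_k$ this function has the constant boundary value $v_k=\pi(r_{k+1}+\dots+r_N)$. We must show that $v_m\neq v_0$.

Form a compact connected space $\Pi$ from $\HH\cup\RR\cup\{\infty\}$ as follows. First replace each $a_j$ by the closed half-circle of directions from which it can be approached. Then collapse the closure of each gap $I_k$ to a point $V_k$. We call the $V_k$ the \emph{vertices} and the open half-circles the \emph{sides}. The map $f$ extends continuously to $\Pi$, with $f(V_k)=v_k$. We describe it near each point.

\smallskip
\emph{Interior points.} We have $\partial f/\partial w=Q(w)/2i$ and $\partial f/\partial\bar w=-Q(\bar w)/2i$. If $w\in\HH$, then $|w-\xi|>|\bar w-\xi|$ for every zero $\xi$ of $P$. So the Jacobian $\frac14\big(|Q(w)|^2-|Q(\bar w)|^2\big)$ is positive, and $f$ is a local diffeomorphism on $\HH$.

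\smallskip
\emph{Coordinates near a gap.} Fix $k$. For $w\in\HH$ we have
\[
 f(w)-v_k=\frac1{2i}\int_{\bar w}^wQ,
\]
along a path that crosses the boundary of $\HH$ once, in $I_k$. Choose a M\"obius coordinate $u$ that preserves $\HH$ and sends $I_k$ to $(0,\infty)$, and write $Q\,dw=g(u)\,du/u$. The rational function $g$ is finite and nonzero at $0$ and $\infty$. It has $N-2$ poles on the negative axis and $N-2$ zeros $\zeta_l$ in the lower half-plane. With $u=\rho e^{i\varphi}$ we obtain
\begin{equation}\label{eq:polar}
 f-v_k=\varphi\,U(\rho,\varphi),\qquad U(\rho,\varphi)=\frac12\int_{-1}^1g(\rho e^{i\tau\varphi})\,d\tau .
\end{equation}
The function $U$ is smooth on $[0,\infty]\times[0,\pi)$, where $1/\rho$ is used as the coordinate near $\rho=\infty$. The segment $\varphi=0$ is collapsed to $V_k$, and $\rho=0$ and $\rho=\infty$ give the two sides at $V_k$. For $0\le\rho<\infty$,
\begin{equation}\label{eq:arg}
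 \frac{d}{d\rho}\arg g(\rho)=\sum_l\Im\frac1{\rho-\zeta_l}<0 .
\end{equation}
At $\rho=\infty$ the derivative with respect to $1/\rho$ is $-\sum_l\Im\zeta_l$, which is also nonzero. On a bounded gap, $g$ is $P$ times a real nonvanishing function. So for $k\geq1$ the range $A$ of $\arg g$ on $[0,\infty]$ is an interval of length $\alpha_k$. For $k=0$ we define $\alpha_0$ to be the length of $A$.

\smallskip
\emph{Sides.} Near $\rho=0$, formula \eqref{eq:polar} gives
\[
 f-v_k=g(0)\varphi+g'(0)\rho\sin\varphi+O(\rho^2),
\]
and $g'(0)/g(0)$ is not real by \eqref{eq:arg}. So $f$ maps the side $\rho=0$ to a straight segment, and it is a local diffeomorphism at each point of this side. Every side arises in this way for some $k$.

\smallskip
\emph{Vertices.} Since $U(\rho,0)=g(\rho)\neq0$, we can choose $\arg U$ smoothly for small $\varphi$. The map $(\rho,\varphi)\mapsto(\arg U,\varphi|U|)$ gives the polar coordinates of $f-v_k$. By \eqref{eq:arg}, it is injective on the segment $\varphi=0$ and has nonzero Jacobian along it. Also $U$ is constant on $\rho=0$ and on $\rho=\infty$. This map is therefore a diffeomorphism from a neighborhood of the segment $\varphi=0$ onto a neighborhood of $A\times\{0\}$ in $A\times[0,\infty)$.

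\smallskip
\emph{A shortest path.} Define the length of a path in $\Pi$ to be the Euclidean length of its image under $f$. We have shown that $\Pi$ is then locally a disc at interior points, a half-disc at points of the sides, and a sector of angle $\alpha_k$ at $V_k$. (This angle may exceed $2\pi$.) In particular $\Pi$ is a compact length space, so it contains a shortest path from $V_0$ to $V_m$.

This path visits each vertex at most once, and it is straight away from the vertices. Suppose that it passes through $V_k$, with $k\neq0,m$. The angle between its two segments at $V_k$, measured inside the sector, is at most $\alpha_k$. It is at least $\pi$, for otherwise there would be a shortcut. So the direction of the image path changes at $V_k$ by at most $\alpha_k-\pi$.

By \eqref{eq:excess}, the image is a polygonal line of positive length whose direction changes by less than $\pi$ in total. Its edge vectors thus lie in an open half-plane bounded by a line through $0$. Their sum $v_m-v_0$ is therefore nonzero.
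\end{proof}

\subsection{\texorpdfstring{Proof of Proposition~\ref{nonzero} for $0<q<1$}{The case of q between 0 and 1}}

We approximate $R$ by rational functions to which Lemma~\ref{polygon} applies. To keep the limit from vanishing, we let one of the zeros move. All integrals are over $|w|=s$.

\smallskip
\emph{Truncation.} Let $\theta_M(z)=(z;q)_M(q/z;q)_M$. Its zeros are the $q^j$ with $-M<j\le M$, and it has poles of order $M$ at $0$ and $\infty$. Define $R_M$ by \eqref{eq:R}, with $\theta_M$ in place of the two theta functions in the numerator and $\theta_{3M}$ in place of the one in the denominator. After cancelling one factor $w-s$, we see that $R_M\to R$ uniformly on $|w|=s$.

Take $M\geq n+4$. Then $R_M$ is $O(w^{M-n-4})$ at $0$ and $O(w^{n+1-M})$ at $\infty$. Hence
\[
 R_M(w)=\frac{P_M(w)}{(w-a_1)\cdots(w-a_N)},
\]
where $P_M$ is a polynomial of degree at most $N-2$, and $a_1<\dots<a_N$ are the numbers $sq^j$ with $-3M<j\le3M$ and $j\ne0$. Let $m$ be such that $[a_m,a_{m+1}]=[qs,s/q]$. Every other interval $[a_k,a_{k+1}]$ has the form $[qx,x]$ with $x>0$, and does not contain $s$. We call these intervals \emph{ordinary}. The zeros of $P_M$ are:
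\begin{itemize}
\item the points $-iq^j$ with $-M<j\le M$, and one further zero at $-i$,
\item one zero at $s'$,
\item zeros at $s$ and in $(-\infty,0]$.
\end{itemize}

\smallskip
\emph{Angles.} The angle of $[qx,x]$ at $-iq^j$ is $\arctan(xq^{-j})-\arctan(xq^{1-j})$. The sum over $j$ telescopes, and it is less than $\pi/2$. The further zero at $-i$ contributes
\[
 \arctan\frac{(1-q)x}{1+qx^2}\le\arctan\frac{1-q}{2\sqrt q}=\frac\pi2-2\eta,
\]
where $\eta>0$ depends only on $q$. So the nonreal zeros contribute less than $\pi-2\eta$ to each ordinary interval.

Let $\delta>0$. Replace each real zero $x_0$ of $P_M$ by $x_0-i\delta$, and multiply by the power of $1-i\delta w$ that makes the degree $N-2$. Call the resulting rational function $\widetilde R_M$. All zeros of its numerator lie in the open lower half-plane. Apart from the one zero $s'-i\delta$, the new zeros tend to $\infty$ or to real points outside the ordinary intervals as $\delta\to0$. We can thus choose $\delta$, depending on $M$, so small that they contribute less than $\eta$ to each ordinary interval, and that $|\widetilde R_M-R_M|<1/M$ on $|w|=s$.

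\smallskip
\emph{Moving one zero.} Fix $\xi_0=-iq^j$ with $q^j<s$, and let $M>|j|$. There is an $\varepsilon\in(0,|\xi_0|)$, independent of $M$, such that moving $\xi_0$ to a point $\xi$ with $|\xi-\xi_0|<\varepsilon$ changes the angle of every real interval by less than $\eta$. Indeed, $|\frac{x-\xi}{x-\xi_0}-1|<\varepsilon/|\xi_0|$ for all real $x$.

Apply Lemma~\ref{polygon} to $Q(w)=\widetilde R_M(w)\frac{w-\xi}{w-\xi_0}$. For an ordinary interval we have $\alpha_k<\pi+\alpha_k'$, where $\alpha'_k$ is its angle at $s'-i\delta$. The $\alpha'_k$ add up to less than $\pi$, so \eqref{eq:excess} holds. The poles inside $|w|=s$ are $a_1,\dots,a_m$. We conclude that
\[
 \oint Q\,dw=\oint\widetilde R_M\,dw+(\xi_0-\xi)\oint\frac{\widetilde R_M(w)}{w-\xi_0}\,dw\neq0
 \qquad\text{whenever }|\xi-\xi_0|<\varepsilon .
\]
So the first integral on the right is at least $\varepsilon$ times the second in absolute value. Letting $M\to\infty$ gives
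\begin{equation}\label{eq:lower}
 \Big|\oint R\,dw\Big|\geq\varepsilon\,|C(\xi_0)|,\qquad\text{where}\quad C(\xi)=\oint\frac{R(w)}{w-\xi}\,dw .
\end{equation}

\smallskip
\emph{Conclusion.} Suppose that $\oint R\,dw=0$. The function $C$ is analytic in $|\xi|<s$, and by \eqref{eq:lower} it vanishes at $-iq^j$ for all large $j$. So it vanishes identically. This means that the Laurent series of $R$ in the annulus $qs<|w|<s/q$ has only negative powers. That series then converges for all $|w|>qs$. But $R$ has a pole at $sq^{-j}$ for all $j\geq1$, with at most one exception, which is a contradiction. \qed

\subsection{\texorpdfstring{Proof of Proposition~\ref{nonzero} for $q=0$}{The case q=0}}

Here $R=P(w)/w^{n+4}$ for a polynomial $P$ of degree $2n+6$ with three properties: its zeros lie in the closed lower half-plane, they are not all real, and $P(0)\neq0$.

These properties pass from any polynomial $P$ of degree at least $2$ to its derivative. The first does so by the Gauss--Lucas theorem. The second does so because the mean of the zeros is unchanged. The third does so because $P'(0)/P(0)=-\sum_\xi1/\xi$, summed over the zeros, has negative imaginary part. Hence $P^{(n+3)}(0)\neq0$, and the residue of $R$ at $0$ is nonzero. \qed

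\medskip
This completes the proof of Proposition~\ref{key}, and with it the proofs of Theorems~\ref{main}(a) and~\ref{hurwitz}.

\section{\texorpdfstring{Negative values of $q$}{Negative values of q}}
\label{sec:neg}

For $q<0$ we compare the first coefficients of $E^B_n(x,q)$ as $n\to\infty$. They can be read from the following expansion, which is of the same kind as the formula for Askey--Wilson moments of Corteel, Stanley, Stanton and Williams \cite{CSSW}. We write $h_d$ for the complete homogeneous symmetric polynomial of degree $d$, and $[k]_q!=[1]_q\cdots[k]_q$.

\begin{lem}\label{newton}
Let $q\neq0$ and $\ell_j=[j]_q(1-y^2q^{-j})$. For $n\geq1$,
\begin{equation}\label{eq:newton}
 B_n(y,t,q)=\sum_{k=1}^n[k]_q!\;y^k\,h_{n-k}(\ell_1,\dots,\ell_k)\prod_{j=0}^{k-1}(t+yq^{-j}).
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi_k=\prod_{j=0}^{k-1}(t+yq^{-j})$. Direct computation gives
\[
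 (y+t)D_q\Psi_k=[k]_q\Psi_k,\qquad(1+yt)\Psi_k=(1-y^2q^{-k})\Psi_k+y\Psi_{k+1}.
\]
So the operator in \eqref{eq:CJK} sends $\Psi_k$ to $\ell_k\Psi_k+y[k+1]_q\Psi_{k+1}$. Apply it $n-1$ times to $B_1=y\Psi_1$.
\end{proof}

\begin{thm}[Theorem~\ref{main}(b) in the introduction]
If $q<0$ and $q\neq-1$, then $E^B_n(x,q)$ has a nonreal zero for every sufficiently large $n$.
\end{thm}

\begin{proof}
By \eqref{eq:Ee}, $E^B_n(x,q)$ is monic and palindromic of degree $n$. So the multiset of its zeros $x_1,\dots,x_n$ is invariant under inversion, and $E^B_n(x,q)=\prod_j(1-x_jx)$.

\smallskip
\emph{The case $-1<q<0$.} Here $0<[j]_q<1$ for $j\geq2$. For fixed $k$, the ratios $\ell_2/\ell_1,\dots,\ell_k/\ell_1$ thus have absolute value less than $1$ at $y=0$. Therefore
\[
 \ell_1^{-n}h_{n-k}(\ell_1,\dots,\ell_k)=\ell_1^{-k}\sum_{d=0}^{n-k}h_d(\ell_2/\ell_1,\dots,\ell_k/\ell_1)
\]
converges uniformly near $y=0$ as $n\to\infty$. The $k$th term of \eqref{eq:newton} is divisible by $y^k$, so each Taylor coefficient of $B_n(y,1,q)/\ell_1^n$ converges. Since $\ell_1=1-y^2/q$ is even in $y$, the same holds for $E^B_n(x,q)/(1-x/q)^n$. Taking logarithms, we get
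\[
 \sum_jx_j=\frac nq+O(1),\qquad\sum_jx_j^2=\frac n{q^2}+O(1),
 \qquad\text{and so}\qquad\sum_j\Big(x_j-\frac1q\Big)^2=O(1).
\]
If all the $x_j$ are real, then at least $n/2$ of them lie in $[-1,1]$, and the last sum is at least $\frac n2(1/|q|-1)^2$. This is impossible for large $n$.

\smallskip
\emph{The case $q<-1$.} Here $[j]_q$ is positive for odd $j$ and negative for even $j$. Also $|[j]_q|<[k]_q$ whenever $j<k$ and $k$ is odd. For fixed $k$ and $d$, the coefficient of $y^d$ in the $k$th term of \eqref{eq:newton} is bounded by a polynomial in $n$ times $\max_{j\le k}|[j]_q|^n$.

The number $E^B_{n,1}(q)$ is the sum of the coefficients of $y^2$ and $y^3$ in $B_n(y,1,q)$, and $E^B_{n,2}(q)$ is the sum of those of $y^4$ and $y^5$. So $|E^B_{n,1}(q)|$ is at most a polynomial in $n$ times $[3]_q^n$, while
\[
 E^B_{n,2}(q)=[5]_q!\,h_{n-5}([1]_q,\dots,[5]_q)+o([5]_q^n)
 \sim\frac{[5]_q!\;[5]_q^{\,n-5}}{\prod_{j=1}^4(1-[j]_q/[5]_q)} .
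\]
The right-hand side is positive, and $[3]_q^2-[5]_q=q(1+q)^2<0$. Hence
\[
 \sum_jx_j^2=E^B_{n,1}(q)^2-2E^B_{n,2}(q)<0
\]
for large $n$, and the $x_j$ cannot all be real.
\end{proof}

\section{Open problems}
\label{sec:open}

Theorem~\ref{main} gives the full range of $q$ for $E^B_n(x,q)$, but several refinements are not settled here.

\medskip
\noindent{\bf Problem 1.} Theorem~\ref{hurwitz} says nothing when $0\le q<1$ and $t\neq1$. In that range the analog of the weight $W$ has zeros or poles with $\Re z>0$, and Lemma~\ref{polygon} does not apply. Is $B_n(y,t,q)/y$ Hurwitz stable for all $q\geq0$ and $0<t\le1$? The limit $t\to0$ corresponds to the real-rootedness question in type $A$ that was raised in \cite{BLV}.

\medskip
\noindent{\bf Problem 2.} For $0<k<n$, the polynomial $E^B_{n,k}(q)^2-E^B_{n,k-1}(q)E^B_{n,k+1}(q)$ is positive on $[0,\infty)$ by Theorem~\ref{main}. Are its coefficients nonnegative?

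\medskip
\noindent{\bf Problem 3.} Our description of $\gamma_{n,k}(q)$ uses weighted paths. Is there a natural family of type $B$ permutation tableaux that it enumerates?

\end{document}
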